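\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\CFK}{\mathit{CFK}}
\newcommand{\Khr}{\widetilde{\mathit{Kh}}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Fix}{\operatorname{Fix}}

\title{Knot Floer homology and the granny knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that knot Floer homology detects the granny knot $T_{2,3}\#T_{2,3}$. This appears to be the first such result for a composite knot. The proof plays a Floer-theoretic bound on the number of fixed points of a genus-2 monodromy against the hyperelliptic involution, which forces these fixed points to occur in pairs. As applications, we show that every integer $n\geq 2$ is a characterizing slope for the granny knot, and we determine the fibered strongly quasipositive knots of genus 2 whose 4- or 5-fold cyclic branched cover is an L-space.
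\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Knot Floer homology assigns to a knot $K\subset S^3$ a bigraded vector space
\[ \HFK(K)=\bigoplus_{m,a\in\Z}\HFK_m(K,a) \]
over $\F=\Z/2\Z$. It \emph{detects} $K$ if no other knot is assigned an isomorphic bigraded vector space. The botany problem \cite{hw} asks which knots share a given knot Floer homology, and in particular which knots are detected.

Ozsv\'ath and Szab\'o proved that the unknot is detected \cite{os-genus}, and Ghiggini did the same for the trefoils and the figure eight \cite{ghiggini}. The cinquefoils were added by Farber, Reinoso and Wang \cite{frw}, and $5_2$ and a twisted Whitehead double of the trefoil by Baldwin and Sivek \cite{bs-nonfibered}. None of these knots is composite, and the results we know of for composite knots are negative. For example, Hedden and Watson showed that infinitely many knots have the knot Floer homology of the square knot $T_{2,3}\#T_{-2,3}$ \cite{hw}.\footnote{In the same spirit, Khovanov homology does not detect the connected sum of two figure eights \cite{hkst}.}

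Up to mirroring, the only other composite knot with six crossings is the granny knot
\[ G=T_{2,3}\#T_{2,3}. \]
It is fibered and strongly quasipositive of genus 2, with
\[ \Delta_G(t)=(t-1+t^{-1})^2, \]
and it is a basic example of an almost L-space knot \cite{bs-52,binns}. Our main theorem solves the botany problem in this case:

\begin{theorem}\label{thm:main}
If $\HFK(K)\cong\HFK(G)$ as bigraded vector spaces, then $K=G$.
\end{theorem}

The group $\HFK(G,1)$ has dimension 2. We deduce Theorem~\ref{thm:main} from the following stronger statement.

\begin{theorem}\label{thm:gap}
Let $K\neq G$ be a fibered, strongly quasipositive knot with $\Delta_K(t)=\Delta_G(t)$. Then $K$ is hyperbolic, and
\[ \dim\HFK(K,1)\geq 4. \]
\end{theorem}

Our approach comes from the work of Baldwin, Li, Sivek and Ye on $SU(2)$-abelian surgeries \cite{blsy}, and from the work of Baldwin, Hu and Sivek \cite{bhs} on which it builds. They use Floer homology to show that the closed monodromy of a hyperbolic genus-2 L-space knot has just one fixed point. The hyperelliptic involution must preserve that point, and the knot is therefore doubly periodic. We observe that for the Alexander polynomial of $G$ the same involution cannot preserve \emph{any} fixed point, and we turn this into a lower bound on Floer homology. The fixed point bound that we need is due to Ni \cite{ni-fixed}; see also Ghiggini--Spano \cite{gs}.

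\subsection{Proof outline}
Let $K$ be a fibered, strongly quasipositive knot with $\Delta_K=\Delta_G$, and suppose first that it is hyperbolic. Collapsing the boundary of the fiber to a point $p$ turns the monodromy into a pseudo-Anosov map $\hat\psi$ of a closed genus-2 surface. This map has Lefschetz number $0$, and $p$ is a fixed point of index $+1$.

There is a hyperelliptic involution $\iota$ which commutes with $\hat\psi$. The permutation of the six Weierstrass points by $\hat\psi$ determines $\Delta_K$ modulo 2, and we use this to see that $\hat\psi$ fixes none of them. Thus $\iota$ groups the fixed points of $\hat\psi$ into pairs of equal index. One pair contains $p$, and another is needed to cancel its contribution to the Lefschetz number. This gives three fixed points besides $p$, so that $\dim\HFK(K,1)\geq4$ by Ni's theorem.

If $K$ is not hyperbolic, then its Alexander polynomial forces it to be a satellite with winding number one, whose pattern has a twice-punctured torus as its fiber. We show that the monodromy of the pattern is neither periodic nor pseudo-Anosov, and that a reducing curve for it exhibits $K$ as a connected sum of trefoils.

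\subsection{Applications}
Recall that $r\in\Q$ is a \emph{characterizing slope} for $K$ if an orientation-preserving homeomorphism $S^3_r(J)\cong S^3_r(K)$ implies that $J=K$. Sorya proved that all non-integral slopes are characterizing for composite knots \cite{sorya}. We are not aware of a composite knot that was known to have an integral characterizing slope.

\begin{theorem}\label{thm:slopes}
Every integer $n\geq2$ is a characterizing slope for $G$.
\end{theorem}

Boileau, Boyer and Gordon conjectured that a prime, fibered, strongly quasipositive link with an L-space cyclic branched cover is of ADE type \cite{bbg2}. For a knot $K$ of genus 2, this predicts that the $k$-fold cover $\Sigma_k(K)$ with $k\in\{4,5\}$ is an L-space only when $K=G$. We confirm this prediction.

\begin{theorem}\label{thm:covers}
Let $K$ be a fibered, strongly quasipositive knot of genus 2, and let $k\in\{4,5\}$. Then $\Sigma_k(K)$ is an L-space if and only if $K=G$.
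\end{theorem}

For reduced Khovanov homology we obtain only a partial result.

\begin{corollary}\label{cor:kh}
If $\Khr(K;\F)\cong\Khr(G;\F)$ as bigraded vector spaces, then either $K=G$ or $\tau(K)=0$. In particular, Khovanov homology detects $G$ among knots with $s(K)=2\tau(K)$.
\end{corollary}

\subsection{Organization}
In \S\ref{sec:fixed}, we pair up the fixed points of genus-2 monodromies and prove the inequality in Theorem~\ref{thm:gap} for hyperbolic knots. In \S\ref{sec:satellite}, we treat satellites and complete the proofs of Theorems~\ref{thm:main} and~\ref{thm:gap}. We prove Theorem~\ref{thm:slopes} in \S\ref{sec:slopes}, and Theorem~\ref{thm:covers} and Corollary~\ref{cor:kh} in \S\ref{sec:other}.

\section{Fixed points in genus two}\label{sec:fixed}

Throughout, $K\subset S^3$ is a nontrivial fibered knot with fiber $S$ and monodromy $h:S\to S$. The characteristic polynomial of $h_*$ on $H_1(S)$ is $\Delta_K(t)$ up to a unit. By work of Hedden \cite{hedden}, $K$ is strongly quasipositive if and only if $\tau(K)=g(K)$, and if and only if the open book $(S,h)$ supports the tight contact structure.

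The aim of this section is the following.

\begin{proposition}\label{prop:hyperbolic}
If $K$ is hyperbolic and strongly quasipositive, with $\Delta_K=\Delta_G$, then $\dim\HFK(K,1)\geq4$.
\end{proposition}

Let $c(h)\in\Q$ be the fractional Dehn twist coefficient of $h$. Since $K$ lies in $S^3$, a theorem of Kazez and Roberts \cite[Theorem~4.5]{kr}, based on work of Gabai, says that
\begin{equation}\label{eq:fdtc}
|c(h)|<1.
\end{equation}
Our first lemma is well known; compare \cite[Lemma~3.3]{bhs} and \cite[\S2]{bs-traces}.

\begin{lemma}\label{lem:prongs}
Suppose that $K$ is strongly quasipositive, and that the Nielsen--Thurston component of $h$ containing $\partial S$ is pseudo-Anosov, with $n$ prongs on $\partial S$. Then $c(h)=j/n$ with $0<j<n$. In particular, $n\geq2$, and the pseudo-Anosov map has no fixed points on $\partial S$.
\end{lemma}

\begin{proof}
We have $c(h)=j/n$ for some integer $j$, and the pseudo-Anosov map shifts the boundary prongs cyclically by $j$. The open book supports a tight contact structure, so $h$ is right-veering, which for a pseudo-Anosov component means that $c(h)>0$ \cite[Theorem~1.1 and \S3]{hkm}. Now apply \eqref{eq:fdtc}.
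\end{proof}

For the rest of this section, $K$ is hyperbolic and strongly quasipositive of genus 2. Then $h$ is freely isotopic to a pseudo-Anosov map $\psi:S\to S$. Let $\hat S$ be the closed surface obtained by collapsing $\partial S$ to a point $p$. Because $n\geq 2$, the induced map
\[ \hat\psi:\hat S\to\hat S \]
is again pseudo-Anosov, and
\[ \Fix(\hat\psi)=\Fix(\psi)\sqcup\{p\}. \]
A $k$-pronged fixed point of a pseudo-Anosov map, where $k\geq2$, has index $1-k$ if its prongs are fixed, and index $+1$ if they are rotated. Thus every fixed point of $\hat\psi$ has nonzero index, and $p$ has index $+1$ by Lemma~\ref{lem:prongs}.

\begin{lemma}\label{lem:bound}
We have $|\Fix(\hat\psi)|\leq\dim\HFK(K,1)$.
\end{lemma}

\begin{proof}
Ni proved in \cite[Theorem~1.2]{ni-fixed} that the monodromy of a genus-$g$ fibered knot $K$ is freely isotopic to a diffeomorphism with at most
\[ \dim\HFK(K,g-1)-1 \]
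fixed points. The Nielsen number of $\psi$ is therefore at most $\dim\HFK(K,1)-1$.

Distinct fixed points of a pseudo-Anosov map of a closed surface are never Nielsen equivalent \cite{bk,jg}. Two fixed points of $\psi$ which were Nielsen equivalent in $S$ would remain so in $\hat S$. It follows that each fixed point of $\psi$ forms a Nielsen class by itself, and this class is essential because its index is nonzero. So the Nielsen number of $\psi$ equals $|\Fix(\psi)|=|\Fix(\hat\psi)|-1$.
\end{proof}

We next recall the symmetry used in \cite{bhs,blsy}.

\begin{lemma}\label{lem:involution}
There is a hyperelliptic involution $\iota:\hat S\to\hat S$ which commutes with $\hat\psi$ and preserves its invariant foliations.
\end{lemma}

\begin{proof}
The invariant measured foliations determine a complex structure on $\hat S$ and a holomorphic quadratic differential $\omega$, with respect to which $\hat\psi$ is a Teichm\"uller map. Let $\iota$ be the hyperelliptic involution of this genus-2 Riemann surface. It acts by $-1$ on holomorphic 1-forms, and in genus 2 the products of such forms span the holomorphic quadratic differentials. Hence $\iota^*\omega=\omega$, so $\iota$ preserves both foliations.

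Since $\iota$ is conformal, $\iota\hat\psi\iota^{-1}$ is also a Teichm\"uller map. It is isotopic to $\hat\psi$ because the class of $\iota$ is central in the genus-2 mapping class group. The two maps are then equal, by Teichm\"uller's uniqueness theorem \cite[Chapter~11]{fm}.
\end{proof}

Let $W\subset\hat S$ be the set of Weierstrass points, that is, the six fixed points of $\iota$. Lemma~\ref{lem:involution} implies that $\hat\psi$ permutes $W$. The next lemma is the main observation of this paper. Its proof is a form of Murasugi's congruence for periodic knots \cite{murasugi}.

\begin{lemma}\label{lem:pairs}
Suppose that the coefficient of $t$ in the symmetrized polynomial $\Delta_K(t)$ is even. Then $\iota$ acts freely on $\Fix(\hat\psi)$, preserving indices and numbers of prongs.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:involution} shows that $\iota$ acts on $\Fix(\hat\psi)$ and preserves indices and numbers of prongs. We must show that $\hat\psi$ fixes no point of $W$.

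Given distinct $w,w'\in W$, join their images in the sphere $\hat S/\iota$ by an embedded arc that avoids the other branch points. Its preimage is a closed curve in $\hat S$. Sending $\{w,w'\}$ to the class of this curve defines the standard isomorphism
\[ \frac{\{\text{subsets of $W$ of even cardinality}\}}{\{\emptyset,W\}}\ \cong\ H_1(\hat S;\F), \]
where subsets are added by symmetric difference. This isomorphism is equivariant for every homeomorphism commuting with $\iota$, and in particular for $\hat\psi$.

Since $\Delta_K(1)$ is odd, $\hat\psi_*$ fixes no nonzero element of $H_1(\hat S;\F)$. Hence no 2-element subset of $W$ is invariant under $\hat\psi$. Now suppose that $\hat\psi$ fixes some $w\in W$. Then the permutation of the five points of $W\setminus\{w\}$ has no cycle of length 1 or 2, so it is a 5-cycle. Each class in $H_1(\hat S;\F)$ is represented by a unique even subset of $W\setminus\{w\}$, and the characteristic polynomial of a 5-cycle on these subsets is
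\[ \frac{t^5-1}{t-1}=t^4+t^3+t^2+t+1. \]
Thus every coefficient of $\Delta_K(t)$ is odd, contrary to our hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hyperbolic}]
The characteristic polynomial of $\hat\psi_*$ on $H_1(\hat S)$ is
\[ t^4-2t^3+3t^2-2t+1. \]
So Lemma~\ref{lem:pairs} applies, and the Lefschetz number of $\hat\psi$ is $1-2+1=0$. Since $p$ has index $+1$, there must be a fixed point $q$ of negative index. By Lemma~\ref{lem:pairs}, the four fixed points
\[ p,\quad \iota(p),\quad q,\quad \iota(q) \]
are distinct. The proposition now follows from Lemma~\ref{lem:bound}.
\end{proof}

\begin{remark}
The $(2,1)$-cable of $T_{2,3}$ also has a 2-dimensional next-to-top term, and Lemma~\ref{lem:pairs} applies to its Alexander polynomial $t^2-1+t^{-2}$. In that case the Lefschetz number is 2, so $p$ and $\iota(p)$ could be the only fixed points. Our argument does not decide whether this cable is detected.
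\end{remark}

\section{Satellites and Theorem~\ref{thm:main}}\label{sec:satellite}

The non-hyperbolic case requires no assumption on the size of knot Floer homology.

\begin{proposition}\label{prop:satellite}
Let $K$ be a fibered, strongly quasipositive knot with $\Delta_K=\Delta_G$. If $K$ is not hyperbolic, then $K=G$.
\end{proposition}

We first explain how the main results follow.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Proposition~\ref{prop:satellite} says that $K$ is hyperbolic, and Proposition~\ref{prop:hyperbolic} then gives the inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the K\"unneth formula, $\HFK(G,a)$ has dimension $1,2,3,2,1$ for $a=2,1,0,-1,-2$, respectively, and is supported in Maslov grading $a-2$. Suppose that the same is true of $K$. Then $\Delta_K=\Delta_G$, and $K$ has genus 2 \cite{os-genus} and is fibered \cite{ghiggini,ni-fibered}. The only generator in Maslov grading $0$ has Alexander grading 2, so $\tau(K)=2$ and $K$ is strongly quasipositive. Since $\dim\HFK(K,1)=2$, Theorem~\ref{thm:gap} implies that $K=G$.
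\end{proof}

We prove Proposition~\ref{prop:satellite} with the help of two lemmas. In both, $K$ is a non-hyperbolic knot as in the proposition.

\begin{lemma}\label{lem:pattern}
After an isotopy of $h$, there is an $h$-invariant decomposition $S=S_0\cup S_1$ along a separating curve, where $S_1$ is a one-holed torus and $S_0$ is a two-holed torus containing $\partial S$. Let $T$ be the torus obtained by collapsing each boundary component of $S_0$ to a point. Then the map induced by $h$ on $H_1(T)$ has characteristic polynomial $t^2-t+1$.
\end{lemma}

\begin{proof}
The genus-2 torus knots $T_{\pm2,5}$ have the wrong Alexander polynomial, so $K$ is a satellite. Fix an essential torus in its exterior, with companion $C$ and winding number $w\geq0$. The fibration can be isotoped so that it restricts to a fibration on each side of this torus \cite[Theorem~4.2]{en}; see also \cite{hms}. In particular, $w\geq1$, the knot $C$ is fibered, and $S$ is the union of $w$ copies of the fiber of $C$ with a fiber $S_0$ of the pattern.

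The polynomial $\Delta_C(t^w)$ divides $\Delta_K(t)$, and is nonconstant because $C$ is fibered and nontrivial. Its set of roots is therefore $\{e^{\pm\pi i/3}\}$. This set must be invariant under multiplication by $w$th roots of unity, so $w=1$.

It follows that $S_0$ has two boundary components and genus $2-g(C)\leq1$. It is not an annulus, since our torus is not boundary parallel. Hence $S_0$ and the fiber $S_1$ of $C$ both have genus 1. Finally, the splitting $H_1(S)\cong H_1(T)\oplus H_1(S_1)$ is $h$-invariant, and $t^2-t+1$ is irreducible, so it is the characteristic polynomial on each summand.
\end{proof}

\begin{lemma}\label{lem:reducible}
The restriction $h_0=h|_{S_0}$ is freely isotopic to neither a periodic map nor a pseudo-Anosov map.
\end{lemma}

\begin{proof}
Let $p,z\in T$ be the images of $\partial S$ and $\partial S_1$. Note that $h_0$ preserves each of these boundary components.

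A periodic representative of $h_0$ would induce a nontrivial, orientation-preserving map of $T$ of finite order which fixes $p$ and $z$. Every fixed point of such a map has index $+1$. But its Lefschetz number is $1-1+1=1$ by Lemma~\ref{lem:pattern}, a contradiction.

Suppose instead that $h_0$ has a pseudo-Anosov representative. Its invariant foliations determine a complex structure $T\cong\C/\Lambda$ and a nonzero meromorphic quadratic differential $f(u)\,du^2$, whose order at a $k$-pronged point is $k-2$. Lemma~\ref{lem:prongs} says that there are at least two prongs at $p$. The elliptic function $f$ is therefore holomorphic away from $z$, where it has at worst a simple pole. Such a function is constant, by the residue theorem.\footnote{This is the emptiness of one of the exceptional strata of Masur and Smillie \cite{ms}.} So the foliations are linear and the induced map of $T$ is Anosov. Its eigenvalues on $H_1(T)$ are then real, which again contradicts Lemma~\ref{lem:pattern}.
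\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:satellite}]
By Lemma~\ref{lem:reducible}, we may assume that $h_0$ preserves a nonempty collection of disjoint, pairwise non-isotopic curves in $S_0$, each of which is essential and not boundary parallel. Any nonseparating curves in this collection would be parallel in $T$, and would give an eigenvector in $H_1(T)$ with eigenvalue $\pm1$. Lemma~\ref{lem:pattern} rules this out. The collection thus consists of a single separating curve, which cuts $S_0$ into a one-holed torus $S_2$ and a pair of pants $Q$, with
\[ \partial Q=\partial S\cup\partial S_1\cup\partial S_2. \]

The map $h$ preserves $Q$ and each component of $\partial Q$. After an isotopy, it therefore acts on $Q$ as a product of Dehn twists about these components. In other words, $h$ is isotopic rel boundary to
\[ \delta^m\circ h_1\circ h_2, \]
where $\delta$ is the Dehn twist about $\partial S$ and $h_i$ is supported in $S_i$. Here $m=c(h)$ is an integer, so $m=0$ by \eqref{eq:fdtc}.

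The open book $(S,h)$ is thus the boundary connected sum of $(S_1,h_1)$ and $(S_2,h_2)$. So $K=K_1\#K_2$, where each $K_i\subset S^3$ is a genus-1 fibered knot. Both summands have Alexander polynomial $t-1+t^{-1}$ and hence are trefoils, and both are right-handed because $\tau(K)=2$.
\end{proof}

\section{Characterizing slopes}\label{sec:slopes}

In this section we prove Theorem~\ref{thm:slopes}. We will show that a knot with the same $n$-surgery as $G$ is fibered and strongly quasipositive, with the same Alexander polynomial as $G$ and a small next-to-top term. Similar arguments appear in the study of almost L-space knots in \cite{bs-52,binns}. We begin by reviewing the surgery formulas that we need.

Let $J\subset S^3$ be a knot. Let $C=\CFK^\infty(J)$, with its usual $(i,j)$-filtration, and take this complex to be reduced. For $s\in\Z$, there is a projection of quotient complexes
\[ v_s:A_s^+=C\{i\geq0\text{ or }j\geq s\}\to C\{i\geq0\}. \]
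The homology of $A_s^+$ is the sum of a tower, which is the image of $H_*(C)$, and a finite-dimensional piece, whose dimension we call $a_s$. On the tower, $v_s$ is surjective and is modeled on multiplication by $U^{V_s}$. These integers satisfy
\[ a_s=a_{-s}\quad\text{and}\quad V_s-1\leq V_{s+1}\leq V_s; \]
see \cite{os-integer,nw}. Because $v_s$ is surjective on homology, we have
\begin{equation}\label{eq:kernel}
H_*(C\{i<0,\ j\geq s\})\cong\ker (v_s)_*,\qquad \dim\ker(v_s)_*=V_s+a_s.
\end{equation}

Now let $n$ be a positive integer. Ni and Wu \cite[Proposition~1.6]{nw} proved that
\[ d(S^3_n(J),i)=d(S^3_n(\text{unknot}),i)-2V_{\min(i,n-i)},\qquad 0\leq i<n. \]
Summing over $i$ shows that
\[ D_n(J)=\sum_{i=0}^{n-1}V_{\min(i,n-i)} \]
depends only on the oriented manifold $S^3_n(J)$. The mapping cone formula \cite{os-integer}, in the form worked out in \cite{gainullin}, gives
\[ \dim\HF_{\red}(S^3_n(J))=E(J)-D_n(J),\quad\text{where}\quad E(J)=\sum_{s\in\Z}\big(V_{|s|}+a_s\big). \]
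So $S^3_n(J)$ also determines $E(J)$. Finally, it determines $\Delta_J''(1)$, by the surgery formula for the Casson--Walker invariant \cite{bl}.

The complex $\CFK^\infty(G)$ is the direct sum of the staircase complex of $T_{2,5}$ and one square centered in Alexander grading $0$; see \cite{petkova}. For $G$, we therefore have
\begin{equation}\label{eq:values}
V_0=V_1=1,\qquad V_2=0,\qquad a_0=1,\qquad a_s=0\ \text{ for }s\neq0.
\end{equation}

\begin{lemma}\label{lem:values}
If $S^3_n(J)\cong S^3_n(G)$ for some integer $n\geq2$, then $J$ also satisfies \eqref{eq:values}.
\end{lemma}

\begin{proof}
We have $E(J)=E(G)=4$ and $D_n(J)=D_n(G)=\min(n,3)$. If $V_1=0$, then $D_n(J)=V_0\leq1$, which is impossible. If $V_2\geq1$, then $E(J)\geq5$, which is also impossible. Hence $V_2=0$ and $V_1=1$. It follows that $D_n(J)=V_0+\min(n,3)-1$, so $V_0=1$. Then $\sum_sa_s=E(J)-3=1$, and the symmetry $a_s=a_{-s}$ completes the proof.
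\end{proof}

\begin{lemma}\label{lem:hfk}
If $J$ satisfies \eqref{eq:values}, then $J$ is fibered of genus 2, with $\tau(J)=2$ and $\dim\HFK(J,1)\leq2$.
\end{lemma}

\begin{proof}
Let $g=g(J)$. The complex $C\{i<0,\ j\geq s\}$ is zero for $s\geq g$, and is a copy of $\HFK(J,g)\neq0$ for $s=g-1$. Comparing \eqref{eq:kernel} with \eqref{eq:values}, we find that $g=2$ and $\dim\HFK(J,2)=1$. So $J$ is fibered. Let $x$ be the generator at $(i,j)=(0,2)$.

The element $Ux$ spans $C\{i<0,\ j\geq1\}$, and is a cycle in $A_1^+$. Since $a_1=0$, its homology class lies in the image of $H_*(C)$. There is thus a cycle in $C$ which equals $Ux$ modulo $C\{i<0,\ j<1\}$. Taking the part of this cycle in the column $i=-1$, and multiplying by $U^{-1}$, we obtain a cycle
\[ x+y\in C\{i=0\}, \]
where $y$ is a sum of generators of Alexander grading at most 1. No boundary in the reduced complex $C\{i=0\}$ involves $x$. Therefore $x+y$ generates the homology of this complex, and every homologous cycle involves $x$. This means that $\tau(J)=2$. Moreover, the vertical differential of $x$ equals that of $y$, so it has no component in Alexander grading 1.

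Now consider the complex
\[ C\{i<0,\ j\geq0\}=\F\langle Ux\rangle\ \oplus\ U\cdot\HFK(J,1)\ \oplus\ \F\langle U^2x\rangle, \]
whose summands lie at $(-1,1)$, $(-1,0)$ and $(-2,0)$. We have just seen that the component of the differential from the first summand to the second is zero. The image of the differential thus lies in the third summand, and so has dimension at most 1. By \eqref{eq:kernel},
\[ 2=V_0+a_0\geq\big(\dim\HFK(J,1)+2\big)-2, \]
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slopes}]
Suppose that $S^3_n(J)\cong S^3_n(G)$ with $n\geq2$. By Lemmas~\ref{lem:values} and~\ref{lem:hfk}, the knot $J$ is fibered and strongly quasipositive of genus 2, with $\dim\HFK(J,1)\leq2$. Since $\tau(J)=2$, the generator of $\HFK(J,2)$ has Maslov grading $0$. Together with $\Delta_J(1)=1$, this gives
\[ \Delta_J(t)=t^2-bt+(2b-1)-bt^{-1}+t^{-2} \]
for some integer $b$. Then
\[ 8-2b=\Delta_J''(1)=\Delta_G''(1)=4, \]
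so $b=2$ and $\Delta_J=\Delta_G$. We conclude from Theorem~\ref{thm:gap} that $J=G$.
\end{proof}

\section{Branched covers and Khovanov homology}\label{sec:other}

The pairing of fixed points in Lemma~\ref{lem:pairs} also constrains the fractional Dehn twist coefficient. This is the key to Theorem~\ref{thm:covers}.

\begin{proposition}\label{prop:third}
Let $K\neq G$ be a fibered, strongly quasipositive knot with $\Delta_K=\Delta_G$. Then $c(h)\geq1/3$, and $\Sigma_k(K)$ has a co-oriented taut foliation for every $k\geq3$.
\end{proposition}

\begin{proof}
The knot $K$ is hyperbolic by Proposition~\ref{prop:satellite}, so we may use the notation of \S\ref{sec:fixed}. Lemma~\ref{lem:pairs} says that $p$ and $\iota(p)$ are distinct points with $n$ prongs each. The Euler--Poincar\'e formula then gives $2(n-2)\leq4$.

Suppose that $n=4$. Then $p$ and $\iota(p)$ are the only singularities. Both have an even number of prongs, so the obstruction to orienting the invariant foliations is a class in $H^1(\hat S;\F)$. This class is fixed by $\hat\psi$, and so it vanishes because $\Delta_K(1)$ is odd. The dilatation of a pseudo-Anosov map with orientable foliations is, up to sign, an eigenvalue of its action on homology. But the roots of $\Delta_K$ lie on the unit circle, a contradiction.\footnote{Orientability arguments of this kind also appear in \cite{bhs,ss}.}

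Hence $n\leq3$, and $c(h)\geq1/3$ by Lemma~\ref{lem:prongs}. The manifold $\Sigma_k(K)$ has an open book $(S,h^k)$ with connected binding and pseudo-Anosov monodromy, and $c(h^k)=k\cdot c(h)\geq1$ when $k\geq3$. Any manifold with such an open book has a co-oriented taut foliation, by a theorem of Roberts \cite{roberts}; see \cite[Theorem~4.1]{hkm2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
For $k\in\{4,5\}$, the manifold $\Sigma_k(T_{2,3})$ is elliptic, so the connected sum $\Sigma_k(G)$ of two copies of it is an L-space.

Conversely, suppose that $\Sigma_k(K)$ is an L-space. Boileau, Boyer and Gordon proved that the Alexander polynomial of a fibered, strongly quasipositive knot whose 4- or 5-fold cover is an L-space is a power of $t-1+t^{-1}$ \cite[Corollary~1.2]{bbg}. Thus $\Delta_K=\Delta_G$. L-spaces have no co-oriented taut foliations \cite{os-genus,bowden,kr2}, so Proposition~\ref{prop:third} implies that $K=G$.
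\end{proof}

We end with the application to Khovanov homology.

\begin{proof}[Proof of Corollary~\ref{cor:kh}]
The knot $K$ has the same Jones polynomial as $G$, so $\det(K)=9$ and $\Delta_K''(1)=4$. Its reduced Khovanov homology is 9-dimensional and supported in a single $\delta$-grading, over $\F$ and hence over $\Q$. In particular, $s(K)=s(G)=4$.

Dowlin's spectral sequence from reduced Khovanov homology to the knot Floer homology of the mirror, over $\Q$, respects relative $\delta$-gradings \cite{dowlin}. So $\HFK(K;\Q)$ is supported in a single $\delta$-grading, and has dimension $\det(K)=9$. Nahm's spectral sequence over $\F$ \cite{nahm} gives $\dim\HFK(K;\F)\leq9$, and so $\HFK(K;\F)$ has the same bigraded dimensions as $\HFK(K;\Q)$.

The knot Floer complex of such a thin knot is the direct sum of a staircase with $2|\tau(K)|+1$ generators and some squares with four generators each \cite{petkova}. If $\tau(K)\neq0$, then $|\tau(K)|$ must therefore be 4 or 2. In the first case $K$ has the Alexander polynomial of $T_{2,9}$, so $\Delta_K''(1)=20$, a contradiction. In the second case there is exactly one square, which by symmetry is centered in Alexander grading $0$. Then $K$ has the knot Floer homology of $G$ or its mirror, and is one of these two knots by Theorem~\ref{thm:main}. Since $s(K)=4$, we conclude that $K=G$.
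\end{proof}

\begin{thebibliography}{BLSY24}

\bibitem[BHS21]{bhs} J.~A. Baldwin, Y.~Hu, and S.~Sivek. Khovanov homology and the cinquefoil. arXiv:2105.12102, 2021.

\bibitem[BLSY21]{blsy} J.~A. Baldwin, Z.~Li, S.~Sivek, and F.~Ye. Small Dehn surgery and $SU(2)$. arXiv:2110.02874, 2021.

\bibitem[BS22]{bs-nonfibered} J.~A. Baldwin and S.~Sivek. Floer homology and non-fibered knot detection. arXiv:2208.03307, 2022.

\bibitem[BS24]{bs-52} J.~A. Baldwin and S.~Sivek. Characterizing slopes for $5_2$. \emph{J. Lond. Math. Soc. (2)}, 109(6):e12951, 2024.

\bibitem[BS25]{bs-traces} J.~A. Baldwin and S.~Sivek. L-spaces and knot traces. arXiv:2501.00914, 2025.

\bibitem[Bin23]{binns} F.~Binns. The $\CFK^\infty$ type of almost L-space knots. arXiv:2303.07249, 2023.

\bibitem[BK82]{bk} J.~S. Birman and M.~E. Kidwell. Fixed points of pseudo-Anosov diffeomorphisms of surfaces. \emph{Adv. Math.}, 46:217--220, 1982.

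\bibitem[BBG19a]{bbg} M.~Boileau, S.~Boyer, and C.~McA. Gordon. Branched covers of quasi-positive links and L-spaces. \emph{J. Topol.}, 12:536--576, 2019.

\bibitem[BBG19b]{bbg2} M.~Boileau, S.~Boyer, and C.~McA. Gordon. On definite strongly quasipositive links and L-space branched covers. \emph{Adv. Math.}, 357:106828, 2019.

\bibitem[Bow16]{bowden} J.~Bowden. Approximating $C^0$-foliations by contact structures. \emph{Geom. Funct. Anal.}, 26:1255--1296, 2016.

\bibitem[BL90]{bl} S.~Boyer and D.~Lines. Surgery formulae for Casson's invariant and extensions to homology lens spaces. \emph{J. Reine Angew. Math.}, 405:181--220, 1990.

\bibitem[Dow24]{dowlin} N.~Dowlin. A spectral sequence from Khovanov homology to knot Floer homology. \emph{J. Amer. Math. Soc.}, 37:951--1010, 2024.

\bibitem[EN85]{en} D.~Eisenbud and W.~Neumann. \emph{Three-dimensional link theory and invariants of plane curve singularities}. Princeton University Press, 1985.

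\bibitem[FM12]{fm} B.~Farb and D.~Margalit. \emph{A primer on mapping class groups}. Princeton University Press, 2012.

\bibitem[FRW24]{frw} E.~Farber, B.~Reinoso, and L.~Wang. Fixed-point-free pseudo-Anosov homeomorphisms, knots and the cinquefoil. \emph{Geom. Topol.}, 28:4337--4381, 2024.

\bibitem[Gai17]{gainullin} F.~Gainullin. The mapping cone formula in Heegaard Floer homology and Dehn surgery in $S^3$. \emph{Algebr. Geom. Topol.}, 17:1917--1951, 2017.

\bibitem[Ghi08]{ghiggini} P.~Ghiggini. Knot Floer homology detects genus-one fibred knots. \emph{Amer. J. Math.}, 130:1151--1169, 2008.

\bibitem[GS22]{gs} P.~Ghiggini and G.~Spano. Knot Floer homology of fibred knots and Floer homology of surface diffeomorphisms. arXiv:2201.12411, 2022.

\bibitem[Hed10]{hedden} M.~Hedden. Notions of positivity and the Ozsv\'ath--Szab\'o concordance invariant. \emph{J. Knot Theory Ramifications}, 19:617--629, 2010.

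\bibitem[HW18]{hw} M.~Hedden and L.~Watson. On the geography and botany of knot Floer homology. \emph{Selecta Math. (N.S.)}, 24:997--1037, 2018.

\bibitem[HMS08]{hms} M.~Hirasawa, K.~Murasugi, and D.~S. Silver. When does a satellite knot fiber? \emph{Hiroshima Math. J.}, 38:411--423, 2008.

\bibitem[HKM07]{hkm} K.~Honda, W.~H. Kazez, and G.~Mati\'c. Right-veering diffeomorphisms of compact surfaces with boundary. \emph{Invent. Math.}, 169:427--449, 2007.

\bibitem[HKM08]{hkm2} K.~Honda, W.~H. Kazez, and G.~Mati\'c. Right-veering diffeomorphisms of compact surfaces with boundary II. \emph{Geom. Topol.}, 12:2057--2094, 2008.

\bibitem[HKST26]{hkst} C.-S. Hsueh, M.~Kegel, D.~Suchodoll, and A.~Thiele. Legendrian simple knots not detected by Khovanov homology. arXiv:2608.24353, 2026.

\bibitem[JG93]{jg} B.~Jiang and J.~Guo. Fixed points of surface diffeomorphisms. \emph{Pacific J. Math.}, 160:67--89, 1993.

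\bibitem[KR13]{kr} W.~H. Kazez and R.~Roberts. Fractional Dehn twists in knot theory and contact topology. \emph{Algebr. Geom. Topol.}, 13:3603--3637, 2013.

\bibitem[KR17]{kr2} W.~H. Kazez and R.~Roberts. $C^0$ approximations of foliations. \emph{Geom. Topol.}, 21:3601--3657, 2017.

\bibitem[MS93]{ms} H.~Masur and J.~Smillie. Quadratic differentials with prescribed singularities and pseudo-Anosov diffeomorphisms. \emph{Comment. Math. Helv.}, 68:289--307, 1993.

\bibitem[Mur71]{murasugi} K.~Murasugi. On periodic knots. \emph{Comment. Math. Helv.}, 46:162--174, 1971.

\bibitem[Nah25]{nahm} G.~Nahm. Spectral sequences in unoriented link Floer homology. Preprint, 2025.

\bibitem[Ni07]{ni-fibered} Y.~Ni. Knot Floer homology detects fibred knots. \emph{Invent. Math.}, 170:577--608, 2007.

\bibitem[Ni22]{ni-fixed} Y.~Ni. Knot Floer homology and fixed points. arXiv:2201.10546, 2022.

\bibitem[NW15]{nw} Y.~Ni and Z.~Wu. Cosmetic surgeries on knots in $S^3$. \emph{J. Reine Angew. Math.}, 706:1--17, 2015.

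\bibitem[OS04]{os-genus} P.~Ozsv\'ath and Z.~Szab\'o. Holomorphic disks and genus bounds. \emph{Geom. Topol.}, 8:311--334, 2004.

\bibitem[OS08]{os-integer} P.~Ozsv\'ath and Z.~Szab\'o. Knot Floer homology and integer surgeries. \emph{Algebr. Geom. Topol.}, 8:101--153, 2008.

\bibitem[Pet13]{petkova} I.~Petkova. Cables of thin knots and bordered Heegaard Floer homology. \emph{Quantum Topol.}, 4:377--409, 2013.

\bibitem[Rob01]{roberts} R.~Roberts. Taut foliations in punctured surface bundles, II. \emph{Proc. London Math. Soc. (3)}, 83:443--471, 2001.

\bibitem[SS26]{ss} M.~Schmalian and S.~Sivek. Lens space surgeries on knots of small genus. arXiv:2609.39260, 2026.

\bibitem[Sor24]{sorya} P.~Sorya. Characterizing slopes for satellite knots. \emph{Adv. Math.}, 450:109746, 2024.

\end{thebibliography}

\end{document}
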